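\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title{A Short Proof of Transversality for Cyclic Negative Feedback Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Zhou proved that, in a monotone cyclic system with negative feedback, the stable and unstable manifolds of hyperbolic periodic orbits always meet transversely. We give a short proof based on the positivity of the even-order minors of the linearized flow. It uses Perron's theorem on positive matrices and the stable manifold theorem, and needs no integer-valued Lyapunov function. The same argument covers connections involving hyperbolic equilibria, except those between two equilibria of the same odd index.
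\end{abstract}

\section{Introduction}

Many biological oscillators, among them the Goodwin oscillator \cite{Go} and the repressilator \cite{EL}, are built on a loop in which each species activates or inhibits the next. Such a loop is modelled by
\begin{equation}\label{sys}
\dot x_i=f_i(x_i,x_{i-1}),\qquad 1\le i\le n,
\end{equation}
where $n\ge2$, indices are read modulo $n$, the field $f=(f_1,\dots,f_n)$ is $C^1$ on $\R^n$, and
\begin{equation}\label{sign}
\delta_i\,\frac{\partial f_i}{\partial x_{i-1}}>0\quad\text{everywhere},\qquad \delta_i\in\{-1,1\}.
\end{equation}
The feedback is called positive or negative according to the sign of $\Delta=\delta_1\cdots\delta_n$. For both signs, Mallet-Paret and Smith \cite{MS} proved a Poincar\'e--Bendixson theorem with the help of an integer-valued Lyapunov function $N$ that counts sign changes.

Counting sign changes has also been the standard route to transversality of stable and unstable manifolds. It was taken by Henry \cite{He} and Angenent \cite{An} for parabolic equations on an interval, by Fusco and Oliva \cite{FO88,FO90} for cooperative tridiagonal and cyclic systems, and by Czaja and Rocha \cite{CR} and Joly and Raugel \cite{JR} for parabolic equations on the circle. For \eqref{sys}--\eqref{sign} with $\Delta=-1$, Wang and Zhou \cite{WZ} showed that every connection between hyperbolic periodic orbits is transverse. They obtained the same conclusion for connections between a hyperbolic periodic orbit and a hyperbolic equilibrium, and between hyperbolic equilibria of different indices.

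The proof in \cite{WZ} starts from the monotonicity of $N$ and determines its exact values on both sides of a jump. It then builds cones from $N$, computes their ranks on a model matrix, and applies the generalized Perron theorem of \cite{FO91} to obtain a Floquet decomposition. Finally, it distinguishes two cases according to the limits of $N(\dot\varphi)$ along the connecting solution $\varphi$. The harder case requires the value of $N$ on every chord of the closure of the orbit, followed by a compactness argument. Cheng and Zhou \cite{CZ} have extended the theorem to bidirectional systems and to equilibria of equal even index, again by means of $N$, the cones and the Floquet decomposition.

Our purpose is to give a simpler proof under the same hypotheses. For even $m$ we consider the union $C_m$ of all $m$-dimensional subspaces with nonnegative Pl\"ucker coordinates. Everything we need about this cone follows from one differentiation of a determinant and the classical Perron theorem. We then use $C_m$ twice. Applied to tangent vectors, it gives transversality under an inequality between Morse indices. Applied to differences of solutions, it proves that inequality. Neither $N$ nor the ranks of the cones nor the theorem of \cite{FO91} is used, and the harder case of \cite{WZ} does not arise.

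The ingredients have precedents. Applying Perron's theorem to the matrix of minors is the method of Gantmacher and Krein \cite{GK}; Sontag \cite{So} compares it with \cite{FO91}. The differential equation for minors goes back at least to Schwarz \cite{Sc}. The role of parity in Lemma \ref{minors} is known from \cite{BSZM,WM} and, for delay equations, from \cite{MN}. Proposition \ref{linear} is the complementary-subspace argument of \cite{FO88,FO90} and \cite[Proposition 3.3]{WZ}. Proposition \ref{index} is modelled on the zero-number comparison of Morse indices in \cite{CR}; see also \cite{JR}. Our contribution is to combine these ideas so that only the two properties of $C_m$ in Proposition \ref{cone} are needed. All of these steps are proved below.

Section 2 treats the linear system. Section 3 proves transversality, first for periodic orbits and then for connections involving equilibria.

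\section{Even-order Minors in the Linear System}

Consider the linear system
\begin{equation}\label{lin}
\dot x_i=a_{ii}(t)x_i+a_{i,i-1}(t)x_{i-1},\qquad 1\le i\le n,
\end{equation}
whose coefficients are continuous on $\R$ and satisfy
\begin{equation}\label{linsign}
a_{1n}(t)<0,\qquad a_{i,i-1}(t)>0\quad(2\le i\le n).
\end{equation}
Let $\Phi(t,s)$ be its solution operator from time $s$ to time $t$.

Let $0<m<n$. For an $n\times m$ matrix $X$ and an $m$-element set $I\subset\{1,\dots,n\}$, let $X_I$ be the minor formed by the rows in $I$, taken in increasing order, and let $[X]$ be the vector $(X_I)_I$. If the columns of $X$ are a basis of a subspace $V$, we call $X$ a basis matrix of $V$. Then $[X]\ne0$, and a change of basis multiplies $[X]$ by a nonzero scalar. We call $V$ \emph{nonnegative} (resp.\ \emph{positive}) if it has a basis matrix with all $X_I\ge0$ (resp.\ all $X_I>0$). Define
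\[
C_m=\bigcup\,\{V:\ V\text{ is a nonnegative $m$-dimensional subspace of }\R^n\},
\]
and put $C_0=\{0\}$, $C_n=\R^n$. These sets do not depend on the coefficients of \eqref{lin}.

The set $C_m$ is invariant under multiplication by real scalars. It is closed, because the nonnegative subspaces form a closed subset of the compact Grassmannian. Moreover,
\begin{equation}\label{interior}
V\setminus\{0\}\subset\Int C_m\quad\text{if $V$ is positive and $\dim V=m$.}
\end{equation}
Indeed, any nonzero $v\in V$ is the first column of a basis matrix whose minors all have the same strict sign, and this persists when $v$ is perturbed.

\begin{proposition}\label{cone}
Let $m$ be even, $0\le m\le n$, and let $L=\Phi(t,s)$ with $t>s$.
\begin{itemize}
\item[\rm(i)] $L(C_m\setminus\{0\})\subset\Int C_m$.
\item[\rm(ii)] There is an $L$-invariant splitting $\R^n=F\oplus G$ with $\dim F=m$, such that every eigenvalue of $L|_F$ has larger modulus than every eigenvalue of $L|_G$, and
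\[
F\setminus\{0\}\subset\Int C_m,\qquad G\cap C_m=\{0\}.
\]
\end{itemize}
\end{proposition}

The cyclic structure enters only through the following lemma.

\begin{lemma}\label{minors}
If $m$ is even, $0<m<n$ and $t>s$, then all $m\times m$ minors of $\Phi(t,s)$ are positive.
\end{lemma}

\begin{proof}
Fix an $m$-element set $J$ and let $X(t)$ consist of the columns of $\Phi(t,s)$ indexed by $J$. Thus $X_J(s)=1$, and $X_I(s)=0$ for $I\ne J$. Write $I\to I'$ if $I'$ is obtained from $I$ by replacing one element $i$ by $i-1\notin I$ (modulo $n$), and in that case put $b_{II'}=|a_{i,i-1}|>0$. Differentiating the determinant row by row gives
\begin{equation}\label{compound}
\dot X_I=\Big(\sum_{i\in I}a_{ii}\Big)X_I+\sum_{I\to I'}b_{II'}X_{I'}.
\end{equation}
To check this, consider the term in which row $i$ is replaced by $a_{i,i-1}$ times row $i-1$. It vanishes if $i-1\in I$. Otherwise, for $i>1$, the rows are still in increasing order. For $i=1$, row $n$ must be moved from the first place to the last, and the factor $(-1)^{m-1}=-1$ turns $a_{1n}$ into $|a_{1n}|$.

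The linear system \eqref{compound} has nonnegative off-diagonal coefficients, so all $X_I\ge0$ on $[s,\infty)$. Variation of constants in each equation now shows that $X_J>0$ on $(s,\infty)$, and that $X_I>0$ on $(s,\infty)$ whenever $I\to I'$ and $X_{I'}>0$ there.

It remains to join an arbitrary $I$ to $J$ by a chain of arrows. Lowering the elements of $I$, smallest first, leads to $\{1,\dots,m\}$. Since $m<n$, a block of $m$ cyclically consecutive elements can be rotated back one place by lowering its elements in turn. After $m$ rotations we reach $\{n-m+1,\dots,n\}$. Lowering the elements of this set, smallest first, leads to $J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
The cases $m=0$ and $m=n$ are trivial, so let $0<m<n$. By Lemma \ref{minors}, the matrix $L^{(m)}$ of all $m\times m$ minors of $L$ has positive entries. For $n\times m$ matrices $X$ and $Y$, the Cauchy--Binet formula gives
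\begin{equation}\label{CB}
[LX]=L^{(m)}[X],\qquad \det(Y^TX)=\sum_I Y_IX_I.
\end{equation}
Hence $L$ maps nonnegative subspaces to positive ones, and (i) follows from \eqref{interior}.

Order the eigenvalues of $L$ so that $|\lambda_1|\ge\dots\ge|\lambda_n|>0$. Triangularizing $L$ shows that the eigenvalues of $L^{(m)}$, with multiplicity, are the products $\prod_{i\in I}\lambda_i$. Perron's theorem states that a matrix with positive entries has only one eigenvalue of maximal modulus, and that this eigenvalue is algebraically simple and has a positive eigenvector. For $L^{(m)}$ it must be $\rho=\lambda_1\cdots\lambda_m$, and therefore $|\lambda_m|>|\lambda_{m+1}|$.

Let $F$ and $G$ be the real spectral subspaces of $L$ for $\lambda_1,\dots,\lambda_m$ and for $\lambda_{m+1},\dots,\lambda_n$. A basis matrix $X$ of $F$ satisfies $L^{(m)}[X]=[LX]=\rho[X]$, since $\det(L|_F)=\rho$. So $F$ is positive, and \eqref{interior} applies to it. The same argument for $L^T$, whose spectral subspace for $\lambda_1,\dots,\lambda_m$ is $G^\perp$, gives a basis matrix $Y$ of $G^\perp$ with all $Y_I>0$. If $X$ is now a basis matrix of any nonnegative $m$-dimensional subspace $V$, then $\det(Y^TX)\ne0$ by \eqref{CB}. As $G=\ker Y^T$, this means $V\cap G=\{0\}$.
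\end{proof}

\section{Transversality}

From now on $\Delta=-1$. After replacing $x_i$ by $\delta_2\cdots\delta_i\,x_i$ for $i\ge2$, we may assume $\delta_1=-1$ and $\delta_2=\dots=\delta_n=1$. The variational equation along a solution of \eqref{sys} then has the form \eqref{lin}--\eqref{linsign}. So does the equation for the difference of two solutions $x$ and $\tilde x$, whose coefficient matrix is
\[
\int_0^1Df\big(\theta x(t)+(1-\theta)\tilde x(t)\big)\,d\theta .
\]
Proposition \ref{cone} thus applies both to tangent vectors and to differences of solutions.

A \emph{critical element} $\gamma$ is the orbit of a periodic or constant solution $p$. Let $\omega$ be the minimal period of $p$, with $\omega=1$ if $p$ is constant, and let $M$ be the solution operator of $\dot v=Df(p(t))v$ from time $0$ to time $\omega$. We call $\gamma$ \emph{hyperbolic} if $M$ has no eigenvalue on the unit circle, apart from an algebraically simple eigenvalue $1$ when $p$ is nonconstant. The sets $W^s(\gamma)$ and $W^u(\gamma)$ consist of the points whose solutions approach $\gamma$ as $t\to+\infty$ and as $t\to-\infty$, respectively. For hyperbolic $\gamma$ they are invariant, injectively immersed $C^1$ manifolds. The symbol $\pitchfork$ means that the tangent spaces of two manifolds span $\R^n$ at every common point.

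\begin{theorem}[{\cite[Theorem 3.1]{WZ}}]\label{main}
Any two hyperbolic periodic orbits $\Gamma^-$ and $\Gamma^+$ of \eqref{sys}--\eqref{sign} with $\Delta=-1$, distinct or not, satisfy
\[
W^u(\Gamma^-)\pitchfork W^s(\Gamma^+).
\]
\end{theorem}

The theorem will follow from Propositions \ref{linear} and \ref{index}. We prove them for arbitrary hyperbolic critical elements, after fixing notation.

Let $E^u$, $E^{cu}$, $E^s$, $E^{cs}$ be the real spectral subspaces of $M$ for the eigenvalues of modulus $>1$, $\ge1$, $<1$, $\le1$, respectively. Put
\[
i(\gamma)=\dim E^u=\operatorname{codim}W^s(\gamma),\qquad d(\gamma)=\dim E^{cu}=\dim W^u(\gamma).
\]
The number $i(\gamma)$ is the \emph{index} of $\gamma$. We have $d(\gamma)=i(\gamma)+1$ for a periodic orbit and $d(\gamma)=i(\gamma)$ for an equilibrium. For even $m$, the splitting $F\oplus G$ that Proposition \ref{cone} assigns to $M$ also separates the eigenvalues by modulus. Comparing dimensions, we get
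\begin{equation}\label{nest}
\begin{aligned}
m\le d(\gamma)\ &\Longrightarrow\ F\subset E^{cu}\ \text{ and }\ E^s\subset G,\\
m\ge i(\gamma)\ &\Longrightarrow\ E^u\subset F\ \text{ and }\ G\subset E^{cs}.
\end{aligned}
\end{equation}

We use the stable manifold theorem with asymptotic phase, which holds for a hyperbolic critical element of any $C^1$ vector field (see \cite[Theorem 4.1]{HPS}). It says that for a solution $\varphi$ in $W^s(\gamma)$, one can shift $p$ in time so that $\varphi(t)-p(t)\to0$ as $t\to+\infty$. Moreover, for large integers $j$, the point $\varphi(j\omega)$ lies in the local stable manifold of $\gamma$ and in the local strong stable manifold of $p(0)$. These are embedded $C^1$ manifolds, tangent at $p(0)$ to $E^{cs}$ and $E^s$, respectively. The time-reversed statement holds for $W^u(\gamma)$.

Now let $\gamma^\pm$ be hyperbolic critical elements and let $\varphi$ be a solution \emph{connecting} $\gamma^-$ to $\gamma^+$, that is, lying in $W^u(\gamma^-)\cap W^s(\gamma^+)$. We mark the objects attached to $\gamma^\pm$ with the corresponding sign; in particular, $i^\pm=i(\gamma^\pm)$ and $d^\pm=d(\gamma^\pm)$. Choose the phases of $p^\pm$ as above, and put
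\[
y^\pm(t)=\varphi(t)-p^\pm(t),\qquad t_j^\pm=\pm j\omega^\pm .
\]
We call $\varphi$ \emph{trivial} if $y^-\equiv0$ or $y^+\equiv0$, in which case $\gamma^-=\gamma^+$. Otherwise $y^-$ and $y^+$ never vanish, by uniqueness of solutions. The stable manifold theorem gives three facts:
\begin{itemize}
\item[(a)] $y^\pm(t)\to0$ as $t\to\pm\infty$;
\item[(b)] $T_{\varphi(t_j^-)}W^u(\gamma^-)\to E^{cu}_-$ and $T_{\varphi(t_j^+)}W^s(\gamma^+)\to E^{cs}_+$ as $j\to\infty$;
\item[(c)] if $\varphi$ is nontrivial, then as $j\to\infty$ all limit points of $y^-(t_j^-)/|y^-(t_j^-)|$ lie in $E^u_-$, and all limit points of $y^+(t_j^+)/|y^+(t_j^+)|$ lie in $E^s_+$.
\end{itemize}

\begin{proposition}\label{linear}
If $i^+\le m\le d^-$ for some even $m$, then $W^u(\gamma^-)$ and $W^s(\gamma^+)$ are transverse along $\varphi$.
\end{proposition}

\begin{proof}
By \eqref{nest}, $F^-\subset E^{cu}_-$ and $G^+\subset E^{cs}_+$. The properties $F^-\setminus\{0\}\subset\Int C_m$ and $G^+\cap C_m=\{0\}$ persist for nearby subspaces, by compactness of the unit sphere. So (b) gives, for large $j$, subspaces
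\[
U\subset T_{\varphi(t_j^-)}W^u(\gamma^-),\qquad S\subset T_{\varphi(t_j^+)}W^s(\gamma^+)
\]
of dimensions $m$ and $n-m$, with $U\subset C_m$ and $S\cap C_m=\{0\}$. The linearized flow carries $U$ to an $m$-dimensional subspace of $T_{\varphi(t_j^+)}W^u(\gamma^-)$. By Proposition \ref{cone}(i) this subspace lies in $C_m$, so it is complementary to $S$. This proves transversality at $\varphi(t_j^+)$, and by invariance along the whole orbit.
\end{proof}

\begin{proposition}\label{index}
If $\varphi$ is nontrivial, then $d^+\le i^-$.
\end{proposition}

\begin{proof}
Otherwise there is an even $m$ with $i^-\le m\le d^+$. By \eqref{nest}, $E^u_-\subset F^-$ and $E^s_+\subset G^+$. Hence (c) and Proposition \ref{cone}(ii) give $y^-(t_j^-)\in C_m$ and $y^+(t_j^+)\notin C_m$ for all large $j$. By Proposition \ref{cone}(i), a difference of solutions cannot leave $C_m$ in forward time. Therefore
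\begin{equation}\label{inout}
y^-(t)\in C_m\quad\text{and}\quad y^+(t)\notin C_m\qquad\text{for all }t\in\R .
\end{equation}
In particular, the function
\[
z=y^--y^+=p^+-p^-
\]
never vanishes.

A rotation of the circle is recurrent, so there are multiples $\tau_k\to+\infty$ of $\omega^-$ whose distance to $\omega^+\mathbb Z$ tends to $0$. Then $z(t\pm\tau_k)\to z(t)$ for every $t$, and (a) yields
\[
y^-(t+\tau_k)\to z(t),\qquad -y^+(t-\tau_k)\to z(t).
\]
By \eqref{inout}, the first sequence lies in $C_m$ and the second lies outside it. Thus $z(t)\in C_m\setminus\Int C_m$ for every $t$. But $z$ is a difference of solutions and $z(0)\in C_m\setminus\{0\}$, so $z(1)\in\Int C_m$ by Proposition \ref{cone}(i). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be the solution through a point of $W^u(\Gamma^-)\cap W^s(\Gamma^+)$. If it is trivial, then $d^-=i^++1$. If not, then $i^+<d^+\le i^-<d^-$ by Proposition \ref{index}. Either way the interval $[i^+,d^-]$ contains an even integer, and Proposition \ref{linear} applies.
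\end{proof}

Equilibria require no further work. The next theorem contains the remaining transversality results of \cite{WZ} (Lemma 3.6 and Theorem 3.7 there), as well as the case of equal even indices obtained in \cite{CZ}.

\begin{theorem}\label{general}
Let a solution of \eqref{sys}--\eqref{sign} with $\Delta=-1$ connect a hyperbolic critical element $\gamma^-$ to a hyperbolic critical element $\gamma^+$. Then $i(\gamma^+)\le i(\gamma^-)$, and
\[
W^u(\gamma^-)\pitchfork W^s(\gamma^+),
\]
except possibly when $\gamma^-$ and $\gamma^+$ are equilibria of the same odd index.
\end{theorem}

\begin{proof}
Either $\gamma^-=\gamma^+$, or Proposition \ref{index} gives $i^+\le d^+\le i^-\le d^-$. In both cases $i^+\le i^-\le d^-$, and $i^+=d^-$ holds only for equilibria of the same index. Outside the excepted case, $[i^+,d^-]$ therefore contains an even integer, and Proposition \ref{linear} applies to every connecting solution.
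\end{proof}

\begin{rem}
For positive feedback one normalizes all $\delta_i$ to $1$. Then $a_{1n}>0$, and \eqref{compound} holds for odd $m$. With the words ``even'' and ``odd'' exchanged, the proofs above apply to $\Delta=1$, the case that goes back to \cite{FO90}.
\end{rem}

\end{document}
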